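\documentclass[12pt]{amsart}
\usepackage[textwidth=16cm, textheight=22cm]{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\Rn}{\Rp^n}
\newcommand{\Rnn}{\Rp^{n\times n}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\crit}{\mathcal{C}}
\newcommand{\Digr}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\BM}{\mathsf{B}}
\newcommand{\Attr}{\operatorname{Attr}}
\newcommand{\GAttr}{\operatorname{GAttr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Attraction cones of arbitrary matrices in max algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
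We describe the attraction cones of an arbitrary, possibly reducible, $n\times n$ matrix $A$ in max algebra. We construct a matrix $R$, with at most $n$ rows and entries in $[0,\infty]$, such that the orbits $A^rx$ and $A^ry$ eventually coincide if and only if $Rx=Ry$. This gives a system of equations for every attraction cone, extending Sergeev's system for irreducible matrices. The vectors whose orbits have generalized period $t$ are described by $\sum_\mu(\gamma_\mu-\gcd(t,\gamma_\mu))$ equations, where $\gamma_\mu$ are the cyclicities of the critical components of the irreducible blocks. We prove that no smaller system exists.

The system can be computed in $O(n^3)$ time, or by $O(\log n)$ max-algebraic matrix products, and computing it is at least as hard as one such product. For a fixed period, membership in the attraction cone of a definite matrix can be decided in time $n^{\omega+o(1)}$, where $\omega$ is the exponent of ordinary matrix multiplication.
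\end{abstract}
\maketitle

\section{Introduction}

\emph{Max algebra} is linear algebra over the set $\Rp$ of nonnegative numbers, with $a\oplus b:=\max(a,b)$ in place of addition and with the usual multiplication. Matrices are added entrywise and multiplied by the rule $(AB)_{ij}=\bigoplus_k a_{ik}b_{kj}$. All matrix products and powers in this paper are of this kind. Taking logarithms, we pass to the isomorphic \emph{max-plus semiring} $(\mathbb{R}\cup\{-\infty\},\max,+)$, which is more convenient for computation.

Let $A\in\Rnn$ be irreducible and \emph{definite}, that is, its maximum cycle geometric mean $\lambda(A)$ equals $1$. By the cyclicity theorem \cite{BCOQ,But}, every orbit $x,Ax,A^2x,\ldots$ is ultimately periodic. This leads to the \emph{attraction cones}
\begin{equation}\label{e:attr}
\Attr(A,t)=\{x\in\Rn\mid A^{r+t}x=A^rx\ \text{for some $r$}\},\qquad t\geq 1 .
\end{equation}
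Sergeev \cite[Theorem 6.2]{Ser} described $\Attr(A,1)$ by chains of equations, one chain for each component of the critical graph. Adapting the matrix squaring method of Seman\v{c}\'{\i}kov\'a \cite{Sem}, he showed that membership in $\Attr(A,t)$ and the period of an orbit can be found in $O(n^3\log n)$ time \cite[Theorem 4.11]{Ser}. For a strongly connected critical graph with $\overline c$ non-critical nodes he also computed the chain in $O(n\overline c^{\,3})$ time. All these results assume irreducibility.

If $A$ is reducible, then even one entry of $A^r$ can grow at different rates along different residue classes of $r$ \cite{BdS,Mol}. Deciding whether an entry is ultimately periodic with a single rate is NP-hard \cite{Gav}. Matrices for which \emph{every} orbit behaves well were characterized in \cite{BCG,SS,BSS}. The work closest to ours is that of Sergeev and Schneider \cite{SS}. Building on Nachtigall \cite{Nacht}, they expanded large powers of any matrix into sums of $CSR$ terms. They computed the expansion, and tested whether all orbits are linearly periodic, in $O(n^4\log n)$ time. Nishida \cite{Nis} computed such an expansion in $O(nm+n^2\log n)$ time, where $m$ is the number of nonzero entries. His method already removes the logarithm from the bound of \cite{Ser} in the irreducible case. In the reducible case an expansion does not by itself describe $\Attr(A,t)$. Its terms suppress each other in a way that depends on $x$ and on the residue of $r$ modulo a number which can be superpolynomial in $n$.

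In this paper we remove the irreducibility assumption. The main idea is to record the suppression by \emph{infinite coefficients}. We obtain one matrix $R$, with at most $n$ rows and entries in $[0,\infty]$, and a monomial matrix $S$ such that $RA=SR$ and
\[
A^rx=A^ry\ \text{for some $r$}\quad\Longleftrightarrow\quad Rx=Ry .
\]
Hence $\Attr(A,t)=\{x\mid S^tRx=Rx\}$ for all $A$ and $t$. The same matrix gives the least period of any orbit, including orbits with several growth rates. Infinite coefficients cannot be avoided, since attraction cones of reducible matrices need not be closed. We also find the least possible number of equations for the cone of orbits with a given generalized period. To our knowledge this is new even for irreducible matrices, where it shows that the system of \cite{Ser} cannot be shortened.

We then study complexity. For every matrix the system is found in $O(nm+n^2\log n)$ time, or by $O(\log n)$ max-algebraic products. We show that it is at least as hard to find as one product. Two problems turn out to need only one shortest path computation and \emph{Boolean} products: membership in $\Attr(A,t)$ for definite $A$ and fixed $t$, and computing the chain of a visualized irreducible matrix with strongly connected critical graph. This gives time $n^{\omega+o(1)}$, where $\omega<2.372$ \cite{ADV}; the preprint \cite{OAI} announces $\omega\leq 9/4$. In comparison, the method of \cite{Ser} gives exponents above $2.99$ when combined with the subcubic max-plus products of \cite{AV,SY}.

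The paper is arranged as follows. Section 2 collects the facts that we need on critical graphs and scaling. In Section 3 we construct $R$ and prove the criterion for two orbits to coincide, Theorem~\ref{t:merge}. Section 4 contains the main results, Theorem~\ref{t:main} on the system and Theorem~\ref{t:min} on its minimality. Section 5 gives the algorithms and the reductions, and states what remains open. Section 6 contains examples.

\section{Critical components and cyclic classes}

\subsection{Blocks and rates}
The digraph $\Digr(A)$ of $A\in\Rnn$ has nodes $1,\ldots,n$ and an edge $(i,j)$ of weight $a_{ij}$ whenever $a_{ij}>0$. A \emph{path} $P$ may repeat nodes. Its length $l(P)$ is the number of its edges and its weight $w(P)$ is the product of their weights. The entry $a_{ij}^{(r)}$ of $A^r$ is the greatest weight of a path of length $r$ from $i$ to $j$. A node has \emph{access} to a set if some path leads from the node to the set.

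A \emph{cycle} is a closed path of positive length. The greatest value of $w(Z)^{1/l(Z)}$ over cycles $Z$ is $\lambda(A)$, and $\lambda(A)=0$ if there are none. The cycles attaining it form the \emph{critical graph}. If $\lambda(A)\leq1$, then the \emph{Kleene star} $A^*=I\oplus A\oplus\ldots\oplus A^{n-1}$ gives the greatest weights of paths of unrestricted length.

The strongly connected components of $\Digr(A)$ will be called \emph{blocks}. The \emph{rate} of a block $K$, and of each of its nodes, is $\lambda(A_{KK})$. A block is \emph{nontrivial} if its rate is positive. The \emph{height} $h(i)$ is the greatest number of times that a path starting at $i$ can pass from one block to another. It is constant on blocks, and it decreases along every edge between different blocks.

Take the critical graphs of the submatrices $A_{KK}$ for \emph{all} nontrivial blocks $K$. Their strongly connected components $\crit_1,\ldots,\crit_{n_c}$ will be called the \emph{components} of $A$. We denote by $\lambda_\mu$ the rate of the nodes of $\crit_\mu$, and by $\gamma_\mu$ its \emph{cyclicity}, the g.c.d.\ of the lengths of its cycles. We put $\gamma=\lcm_\mu\gamma_\mu$, fix a node $s_\mu$ in each $\crit_\mu$, and write
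\[
w_\mu(P)=w(P)\,\lambda_\mu^{-l(P)} .
\]

\subsection{Visualization and cyclic classes}
The following facts are standard. For parts 1 and 2 see \cite{SSB} or \cite[Section 3.1]{Ser}, and for part 3 see \cite{BR} or \cite[Section 2]{SS}.

\begin{proposition}\label{p:std}
Let $K$ be a nontrivial block of rate $\lambda$, and let $\crit_\mu$ lie in $K$.
\begin{itemize}
\item[1.] Let $u$ be positive on $K$, with
\begin{equation}\label{e:sub}
a_{ij}u_j\leq\lambda u_i\qquad(i,j\in K).
\end{equation}
A cycle in $K$ is critical for $A_{KK}$ if and only if \eqref{e:sub} is an equality on all its edges. In particular, every path $P$ in $\crit_\mu$ from $i$ to $j$ has $w_\mu(P)=u_i/u_j$.
\item[2.] There is such a vector $u$ for which equality holds only on the critical edges of $A_{KK}$.
\item[3.] The lengths of all paths in $\crit_\mu$ from $s_\mu$ to $i$ have the same residue $\phi(i)$ modulo $\gamma_\mu$. For $l\geq n^2$, there is a path of length $l$ in $\crit_\mu$ from $i$ to $j$ if and only if $l\equiv\phi(j)-\phi(i)\pmod{\gamma_\mu}$.
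\end{itemize}
\end{proposition}

A definite matrix is \emph{visualized} if all its entries are at most $1$. The nodes of $\crit_\mu$ with $\phi(i)=k$ form the \emph{cyclic class} $(\mu,k)$, where $k\in\ZZ_{\gamma_\mu}$. There are $\sum_\mu\gamma_\mu\leq n$ cyclic classes.

If a path visits $\crit_\mu$, then we can insert into it a cycle of $\crit_\mu$ whose length is any multiple of $\gamma_\mu$ not less than $n^2$. This does not change $w_\mu$. We call this operation \emph{padding}.

\section{Orbits in the ultimate regime}

\subsection{The matrices $C$, $S$ and $R$}
We adjoin $\infty$ to $\Rp$, with $0\cdot\infty=0$. The matrix $A$ and the vectors $x$ on which it acts are always finite. The following matrices are modelled on the $CSR$ factors of \cite{Ser,SS}, but we remove no nodes from the digraph and allow the suprema to be infinite:
\begin{align*}
R_{\mu k,j}&=\sup\{w_\mu(P)\mid P\ \text{leads from $s_\mu$ to $j$},\ l(P)\equiv k \!\!\pmod{\gamma_\mu}\},\\
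C_{i,\mu k}&=\sup\{w_\mu(P)\mid P\ \text{leads from $i$ to $s_\mu$},\ l(P)\equiv -k \!\!\pmod{\gamma_\mu}\}.
\end{align*}
Here $\sup\emptyset=0$. The rows of $R$ and the columns of $C$ are indexed by the cyclic classes. The monomial matrix $S$ is defined by
\[
(Sy)_{\mu k}=\lambda_\mu\, y_{\mu,k+1}.
\]

\begin{lemma}\label{l:paths}
Fix $\mu$, nodes $i,j$ and a residue $k$. Let $W$ be the supremum of $w_\mu(P)$ over the paths from $i$ to $j$ with $l(P)\equiv k\pmod{\gamma_\mu}$.
\begin{itemize}
\item[1.] If one of these paths visits a node of rate greater than $\lambda_\mu$, then $W=\infty$, and such a path can be chosen of length less than $2n\gamma_\mu$.
\item[2.] Otherwise $W<\infty$, and if $W>0$ then it is attained on a path of length less than $n\gamma_\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
A path of length at least $n\gamma_\mu$ occupies the same node at two of the times $0,\gamma_\mu,\ldots,n\gamma_\mu$. So a cycle of length divisible by $\gamma_\mu$ can be deleted from it.

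1. Let $v$ be a node of greater rate on the path. Deleting cycles before and after $v$ gives the bound on the length. There is a cycle $Z$ through $v$ with $w_\mu(Z)>1$: go to a critical cycle of the block of $v$, traverse it sufficiently many times, and return. Inserting $Z$ a large multiple of $\gamma_\mu$ times shows that $W=\infty$.

2. Every deleted cycle lies in a block of rate at most $\lambda_\mu$, so deletion does not decrease $w_\mu$. Only finitely many paths have length less than $n\gamma_\mu$.
\end{proof}

\begin{proposition}\label{p:limit}
For all $x\in\Rn$ and all $(\mu,k)$,
\begin{equation}\label{e:limit}
(Rx)_{\mu k}=\sup_{r\equiv k}\lambda_\mu^{-r}(A^rx)_{s_\mu}
=\lim_{r\to\infty,\ r\equiv k}\lambda_\mu^{-r}(A^rx)_{s_\mu},
\end{equation}
where the congruences are modulo $\gamma_\mu$. Consequently $RA=SR$.
\end{proposition}
\begin{proof}
The first equality restates the definition of $R$. By padding at $s_\mu$, each term of the sequence is at most every sufficiently late term. So the sequence tends to its supremum. Replacing $x$ by $Ax$ in the limit, we get $(RAx)_{\mu k}=\lambda_\mu(Rx)_{\mu,k+1}$.
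\end{proof}

Next we show that $R$ can be read from one power of $A$. For irreducible matrices this is the periodicity of critical rows \cite{Nacht}.

\begin{proposition}\label{p:power}
Let $N\geq3n^2$, let $i\in\crit_\mu$ and $k=N+\phi(i)$, and let $u$ be as in \eqref{e:sub} on the block of $i$. Then $R_{\mu k,j}=\infty$ if and only if some path of length $N$ from $i$ to $j$ visits a node of rate greater than $\lambda_\mu$. Otherwise
\[
R_{\mu k,j}=u_{s_\mu}u_i^{-1}\lambda_\mu^{-N}a_{ij}^{(N)} .
\]
\end{proposition}
\begin{proof}
Given a path of length $N$ from $i$ to $j$, put in front of it a path of $\crit_\mu$ from $s_\mu$ to $i$. The result has length congruent to $k$, and $w_\mu$ is multiplied by $u_{s_\mu}/u_i$. Conversely, take a path from $s_\mu$ to $j$ of length $l\equiv k$ with $l<2n^2$. Since $N-l\geq n^2$ and $N-l\equiv-\phi(i)$, we can put in front of it a path of $\crit_\mu$ of length $N-l$ from $i$ to $s_\mu$. This multiplies $w_\mu$ by $u_i/u_{s_\mu}$. Both claims now follow from Lemma~\ref{l:paths}.
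\end{proof}

\subsection{Merging of orbits}
For a matrix or vector $Y$, let $\widehat Y$ be obtained by replacing all infinite entries with $0$. The next statement is an analogue, for orbits, of the ultimate expansion of \cite{SS}. The infinite entries are discarded \emph{after} $Rx$ has been formed, so the right-hand side depends on $x$ only through $Rx$.

\begin{theorem}\label{t:exp}
Let $A\in\Rnn$ and $x\in\Rn$. For all sufficiently large $r$,
\[
A^rx=\widehat C\,S^r\,\widehat{Rx}.
\]
\end{theorem}
\begin{proof}
Put $y=Rx$. Fix a node $i$ and a residue $b$ modulo $\gamma$, and let $r\equiv b\pmod\gamma$ be large. We must show that $(A^rx)_i$ is the maximum of the terms
\begin{equation}\label{e:term}
C_{i,\mu k}\,\lambda_\mu^r\,y_{\mu,k+b}
\end{equation}
in which both $C_{i,\mu k}$ and $y_{\mu,k+b}$ are finite.

Take such a term and suppose that it is nonzero. By Lemma~\ref{l:paths} there are paths $P_1$ from $i$ to $s_\mu$ and $P_2$ from $s_\mu$ to some $j$, with $w_\mu(P_1)=C_{i,\mu k}$, $w_\mu(P_2)x_j=y_{\mu,k+b}$ and $l(P_1)+l(P_2)\equiv b\pmod{\gamma_\mu}$. Padding $P_1P_2$ to length $r$, we see that $(A^rx)_i$ is at least \eqref{e:term}.

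For the reverse inequality, let $\Pi$ be the set of paths from $i$ to $\supp x$ whose length is congruent to $b$ modulo $\gamma$. Let $\rho$ be the greatest rate of a node on a path of $\Pi$. If $\Pi$ is empty or $\rho=0$, then $(A^rx)_i=0$ for $r\geq n$, and we are done. So let $\rho>0$.

Take a path of $\Pi$ through a node $v$ of rate $\rho$, and a component $\crit_\mu$ in the block of $v$. Insert at $v$ a cycle through $s_\mu$, traversed $\gamma$ times. The new path is in $\Pi$, and padding it shows that $(A^rx)_i\geq c\rho^r$, with $c>0$ independent of $r$.

On the other hand, consider a path of $\Pi$ that avoids all components of rate $\rho$. It decomposes into an elementary path and elementary cycles, and the geometric mean of each of these cycles is less than $\rho$. There are finitely many elementary paths and cycles. Hence there are constants $c'$ and $0<\rho'<\rho$ such that all such paths of length $r$ have weight at most $c'(\rho')^r$.

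It follows that, for large $r$, a path attaining $(A^rx)_i$ visits a component $\crit_\nu$ with $\lambda_\nu=\rho$. Insert into this path a cycle of $\crit_\nu$ through $s_\nu$, traversed $\gamma$ times. This keeps the path in $\Pi$ and does not change $w_\nu$. Split the result at $s_\nu$ as $P_1P_2$, and let $k\equiv-l(P_1)\pmod{\gamma_\nu}$. Then $l(P_2)\equiv k+b\pmod{\gamma_\nu}$, and
\[
(A^rx)_i\leq C_{i,\nu k}\,\lambda_\nu^r\,y_{\nu,k+b}.
\]

It remains to check that $C_{i,\nu k}$ and $y_{\nu,k+b}$ are finite. If one of them is infinite, then by Lemma~\ref{l:paths} we can replace $P_1$ or $P_2$ by a path that visits a node of rate greater than $\rho$ and has the same length modulo $\gamma_\nu$. The whole path still leads from $i$ to $\supp x$ through $s_\nu$. Padding at $s_\nu$ makes its length congruent to $b$ modulo $\gamma$. This contradicts the choice of $\rho$.
\end{proof}

\begin{theorem}\label{t:merge}
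Let $A\in\Rnn$ and $x,y\in\Rn$. Then $A^rx=A^ry$ for some $r$ if and only if $Rx=Ry$.
\end{theorem}
\begin{proof}
If $A^rx=A^ry$ for one $r$, then this holds for all larger $r$, and $Rx=Ry$ by \eqref{e:limit}. The converse follows from Theorem~\ref{t:exp}.
\end{proof}

\section{Attraction cones}

\subsection{A system for every attraction cone}
We use the definition \eqref{e:attr} for an arbitrary matrix $A$. An orbit is \emph{linearly periodic} if $x\in\Attr(A/\lambda,t)$ for some $\lambda>0$ and some $t$. Dividing $A$ by $\lambda$ divides all rates by $\lambda$ and does not change $R$.

To cover the remaining orbits we use the notion studied for matrices in \cite{BdS,Mol}. We call $t$ a \emph{generalized period} of the orbit of $x$ if, for every node $i$ and every residue $b$ modulo $t$, there is $\rho\geq0$ such that
\[
(A^{r+t}x)_i=\rho^t(A^rx)_i\qquad\text{for all large $r\equiv b\pmod t$}.
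\]
The set of such vectors $x$ is the \emph{generalized attraction cone} $\GAttr(A,t)$.

Put $d_\mu=\gcd(t,\gamma_\mu)$ and
\[
\alpha_{\mu k,j}=\max\{R_{\mu k',j}\mid k'\equiv k\!\!\pmod{d_\mu}\},\qquad
T_{\mu k}=\{j\mid R_{\mu k,j}=\alpha_{\mu k,j}\}.
\]

\begin{theorem}\label{t:main}
Let $A\in\Rnn$ be arbitrary and let $t\geq1$.
\begin{itemize}
\item[1.] We have $x\in\GAttr(A,t)$ if and only if
\begin{equation}\label{e:shift}
(Rx)_{\mu,k+t}=(Rx)_{\mu k}\qquad\text{for all $(\mu,k)$}.
\end{equation}
This is equivalent to the system
\begin{equation}\label{e:sys}
\bigoplus_{j\in T_{\mu k}}\alpha_{\mu k,j}\,x_j=\bigoplus_{j\in T_{\mu,k+d_\mu}}\alpha_{\mu k,j}\,x_j,
\qquad 1\leq\mu\leq n_c,\quad 0\leq k<\gamma_\mu-d_\mu .
\end{equation}
\item[2.] We have $\Attr(A,t)=\{x\mid S^tRx=Rx\}$. Equivalently, $x\in\Attr(A,t)$ if and only if \eqref{e:sys} holds and $(Rx)_{\mu k}\in\{0,\infty\}$ whenever $\lambda_\mu\neq1$.
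\end{itemize}
\end{theorem}
\begin{proof}
1. Suppose that \eqref{e:shift} holds, and let $r$ be large and in a fixed residue class modulo $t$. By Theorem~\ref{t:exp}, $(A^rx)_i=\bigoplus_\mu\beta_\mu\lambda_\mu^r$ with constants $\beta_\mu$ independent of $r$. Such a maximum is either zero or eventually equal to one of its terms. So $x\in\GAttr(A,t)$.

Conversely, let $x\in\GAttr(A,t)$. Along $r\equiv k\pmod t$ the sequence $\lambda_\mu^{-r}(A^rx)_{s_\mu}$ is eventually geometric, so it has a limit in $[0,\infty]$. By \eqref{e:limit}, its subsequences with $r\equiv k$ and $r\equiv k+t\pmod{t\gamma_\mu}$ tend to $(Rx)_{\mu k}$ and $(Rx)_{\mu,k+t}$. This gives \eqref{e:shift}.

To pass to \eqref{e:sys} we use the chain cancellation of \cite{Ser}, attributed there to Dokka, and check that it remains valid with infinite coefficients. Condition \eqref{e:shift} says that $(Rx)_{\mu k}$ is constant on each residue class of $k$ modulo $d_\mu$. Fix $\mu$ and such a class, and write $\alpha_j$ for $\alpha_{\mu k,j}$. Put $\beta=\bigoplus_j\alpha_jx_j$ and $\beta_k=\bigoplus_{j\in T_{\mu k}}\alpha_jx_j$. Then
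\[
\beta_k\leq(Rx)_{\mu k}\leq\beta=\max_k\beta_k .
\]
So if the $\beta_k$ are all equal, then so are the $(Rx)_{\mu k}$. Conversely, if the $(Rx)_{\mu k}$ are all equal, then they equal $\beta$. We may assume $\beta>0$. For each $k$ there is $j$ with $R_{\mu k,j}x_j=\beta\geq\alpha_jx_j$. Since $0<x_j<\infty$, this gives $j\in T_{\mu k}$, and hence $\beta_k=\beta$.

2. Apply Theorem~\ref{t:merge} to $A^tx$ and $x$, and use $RA^t=S^tR$. In coordinates, with $y=Rx$, the condition reads $\lambda_\mu^ty_{\mu,k+t}=y_{\mu k}$. For $\lambda_\mu=1$ this is \eqref{e:shift}. For $\lambda_\mu\neq1$, iterating it $\gamma_\mu$ times gives $\lambda_\mu^{t\gamma_\mu}y_{\mu k}=y_{\mu k}$, so $y_{\mu k}\in\{0,\infty\}$. For such values the condition is again \eqref{e:shift}.
\end{proof}

If all nontrivial blocks have rate $1$, then $R$ is finite and $\Attr(A,t)=\GAttr(A,t)$. If moreover $A$ is irreducible and visualized and $t=1$, then $\alpha_{\mu k,j}=a^*_{s_\mu j}$, and \eqref{e:sys} is the system of \cite[Theorem 6.2]{Ser}.

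\begin{corollary}\label{c:period}
Let $p_\mu$ be the least period of the function $k\mapsto(Rx)_{\mu k}$ on $\ZZ_{\gamma_\mu}$. The least generalized period of the orbit of $x$ is $\lcm_\mu p_\mu$. The orbit is linearly periodic if and only if all finite nonzero entries of $Rx$ belong to components of the same rate. In that case $\lcm_\mu p_\mu$ is its least period.
\end{corollary}
\begin{proof}
Apply part 1 of Theorem~\ref{t:main} to $A$, and part 2 to $A/\lambda$.
\end{proof}

For $t=1$ the infinite coefficients can be replaced by a condition on access.

\begin{corollary}\label{c:one}
Let $\lambda(A)\leq1$. Then $x\in\Attr(A,1)$ if and only if
\begin{itemize}
\item[(a)] $(Rx)_{\mu k}$ does not depend on $k$, for each $\mu$ with $\lambda_\mu=1$, and
\item[(b)] every node of positive rate with access to $\supp x$ has access to a cycle of weight $1$ which itself has access to $\supp x$.
\end{itemize}
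\end{corollary}
\begin{proof}
Let $x\in\Attr(A,1)$. Then (a) holds by Theorem~\ref{t:main}. Given a node as in (b), choose a node of greatest rate on the paths from it to $\supp x$, and a component $\crit_\mu$ in the block of the chosen node. By Lemma~\ref{l:paths}, all $(Rx)_{\mu k}$ are finite, and they are not all zero. Hence $\lambda_\mu=1$, which proves (b).

Conversely, assume (a) and (b), and let $\lambda_\mu<1$. If $s_\mu$ has no access to $\supp x$, then $(Rx)_{\mu k}=0$ for all $k$. Otherwise $s_\mu$ has access to some $s_\nu$ with $\lambda_\nu=1$ which has access to $\supp x$. By (a) and \eqref{e:limit}, paths of every large length lead from $s_\nu$ to $\supp x$. By Lemma~\ref{l:paths}, $(Rx)_{\mu k}=\infty$ for all $k$. In both cases the conditions of Theorem~\ref{t:main} hold for $\mu$.
\end{proof}

\subsection{The least number of equations}
System \eqref{e:sys} consists of
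\[
\kappa(A,t)=\sum_{\mu=1}^{n_c}\bigl(\gamma_\mu-\gcd(t,\gamma_\mu)\bigr)
\]
equations. We show that no system is shorter. The proof reduces the question to a Boolean one.

\begin{lemma}\label{l:bool}
Let a finite set $V$ be partitioned into $d$ parts. Consider a system of equations $\bigvee_{v\in I}\eta_v=\bigvee_{v\in J}\eta_v$ with nonempty $I,J\subseteq V$. If its solutions $\eta\in\{0,1\}^V$ are exactly the vectors constant on each part, then it has at least $|V|-d$ equations.
\end{lemma}
\begin{proof}
We use induction on $|V|$. Suppose that some equation is $\eta_v=\eta_{v'}$ with $v\neq v'$. Then $v$ and $v'$ lie in the same part. Identify them, delete this equation, and apply the induction hypothesis.

Suppose that there is no such equation. Let $v$ lie in a part with at least two elements. The vector whose only zero is at $v$ violates some equation. One side of that equation must be $\eta_v$ alone, and the other side then has at least two variables. So different elements $v$ give different equations, and there are at least $|V|-d$ such elements.
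\end{proof}

\begin{theorem}\label{t:min}
Let $A\in\Rnn$ and $t\geq1$. Every system of equations $\bigoplus_jf_jx_j=\bigoplus_jg_jx_j$ with coefficients in $[0,\infty]$ whose solution set in $\Rn$ is $\GAttr(A,t)$ has at least $\kappa(A,t)$ equations.
\end{theorem}
\begin{proof}
A scaling $A\mapsto X^{-1}AX$ with a positive diagonal matrix $X$ only rescales the variables. By Proposition~\ref{p:std} we may therefore assume that there is $0<\theta<1$ with the following property. In each block of rate $\lambda>0$, the critical edges have weight $\lambda$ and the other edges have weight at most $\theta\lambda$.

Take a finite system with solution set $\GAttr(A,t)$. The \emph{height} of an equation is the greatest height of a node whose variable has a nonzero coefficient in it. Fix $h$, and let $\kappa_h$ be the sum of $\gamma_\mu-d_\mu$ over the components of height $h$. It suffices to find $\kappa_h$ equations of height $h$.

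Let $V$ consist of the cyclic classes of height $h$ and the remaining nodes of height $h$, the latter regarded as one-element sets. Put $(\mu,k)$ and $(\mu,k')$ in the same part when $k\equiv k'\pmod{d_\mu}$, and let each remaining node be a part by itself. Then $|V|$ exceeds the number of parts by $\kappa_h$. Choose $\delta\in(\theta,1)$ close to $1$ and a large number $L$. For $\eta\in\{0,1\}^V$ define
\[
x(\eta)_j=\begin{cases}
0,& h(j)<h,\\
\delta^{1-\eta_v},& j\in v\in V,\\
L^{h(j)-h},& h(j)>h.
\end{cases}
\]
All these vectors have the same support.

We first compute $y=Rx(\eta)$. If $h(s_\mu)<h$, then $y_{\mu k}=0$ for all $k$.

If $h(s_\mu)=h$, then the paths from $s_\mu$ to the support stay in one block. Those in $\crit_\mu$ have $w_\mu=1$, and the others have $w_\mu\leq\theta<\delta$. Hence $y_{\mu k}=\delta^{1-\eta_v}$ for $v=(\mu,k)$.

Let $h(s_\mu)>h$. Suppose that $s_\mu$ has access to a block of height at least $h$ and rate greater than $\lambda_\mu$. Then paths of every large length lead from $s_\mu$ into this block, so $y_{\mu k}=\infty$ for all $k$. If there is no such block, then $R_{\mu k,j}$ is finite for all $j$ in the support. The block of $s_\mu$ contributes exactly $L^{h(s_\mu)-h}$ to each $y_{\mu k}$. The other accessible nodes have smaller height and contribute less, since $L$ is large. In both cases $y_{\mu k}$ does not depend on $k$.

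By Theorem~\ref{t:main}, therefore, $x(\eta)\in\GAttr(A,t)$ if and only if $\eta$ is constant on each part. In particular, $x(\one)$ satisfies all equations of the given system, where $\one$ is the vector of all ones.

Now we evaluate these equations at $x(\eta)$. If an equation has an infinite coefficient at a variable in the support, then both sides are infinite at $x(\one)$, and hence at every $x(\eta)$. Consider the other equations. One of height less than $h$ reads $0=0$. In one of height greater than $h$, the common value of the two sides at $x(\one)$ exceeds all terms of height $h$, since $L$ is large. So both sides attain this value at terms independent of $\eta$, and the equation holds for every $\eta$.

Finally, take an equation of height $h$, and let $\beta>0$ be the common value of its sides at $x(\one)$. Let $I$ and $J$ be the sets of those $v\in V$ that contain a node with coefficient $\beta$ on the left and on the right, respectively. Both are nonempty. As $\delta$ is close to $1$, the left side at $x(\eta)$ equals $\beta$ if $\bigvee_{v\in I}\eta_v=1$ and equals $\delta\beta$ otherwise. The same holds on the right with $J$. So the equation becomes $\bigvee_{v\in I}\eta_v=\bigvee_{v\in J}\eta_v$.

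Thus the equations of height $h$ alone single out the vectors $\eta$ constant on each part. By Lemma~\ref{l:bool} there are at least $\kappa_h$ of them.
\end{proof}

\section{Periodicity and complexity}

We store all weights by their logarithms, so that roots become divisions by integers, and we count arithmetic operations and comparisons at unit cost. Let $m$ be the number of nonzero entries of $A$. Let $\MM(n)\geq n^2$ and $\BM(n)\geq n^2$ be the costs of a max-algebraic and of a Boolean product of order $n$. We can take $\BM(n)=n^{\omega+o(1)}$.

\subsection{Arbitrary matrices}
Consider the following problems.

\medskip\noindent
Q1. Given $t$, compute $R$ and the system \eqref{e:sys}.\\
Q2. Given $x$ and $t$, decide whether $x\in\Attr(A,t)$, and whether $x\in\GAttr(A,t)$.\\
Q3. Given $x$, find the least generalized period of its orbit, and decide whether the orbit is linearly periodic.\\
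Q4. Given $x$ and $y$, decide whether their orbits eventually coincide.

\medskip
The first algorithm below runs Dijkstra's method on several copies of the digraph, as in \cite{Nis}. The second uses squaring, as in \cite{Sem,Ser}. In both cases the additional work is to treat all rates at once and to locate the infinite entries.

\begin{theorem}\label{t:alg}
For every $A\in\Rnn$, problems Q1--Q4 can be solved in $O(nm+n^2\log n)$ time. They can also be solved in $O(\MM(n)\log n)$ time.
\end{theorem}
\begin{proof}
Once $R$ and the components are known, Theorems~\ref{t:merge} and \ref{t:main} and Corollary~\ref{c:period} solve all four problems in $O(n^2)$ time. So we only have to find these data.

Let $D$ be obtained from $A$ by deleting the edges between different blocks, and let $y^r=D^r\one$ for $0\leq r\leq n$. These vectors can be found one after another in $O(nm+n^2)$ time. They can also be found by $O(\log n)$ matrix products, using the doubling of \cite{KG}: multiplying the matrix with columns $y^0,\ldots,y^{2^s-1}$ by $D^{2^s}$ gives the next $2^s$ vectors. For a nontrivial block $K$ with $q$ nodes, Karp's formula \cite{Karp} gives the rate
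\[
\lambda=\max_{i\in K}\,\min_{0\leq r<q}\,(y^q_i/y^r_i)^{1/(q-r)} .
\]
The vector $u=(A_{KK}/\lambda)^*\one$, with entries $u_i=\max_{r<q}\lambda^{-r}y^r_i$, satisfies \eqref{e:sub}. By Proposition~\ref{p:std}, the components and their cyclic classes are then found by graph search in $O(n^2)$ time \cite{BV}. Put $u_i=1$ on trivial blocks.

\emph{First algorithm.} Scale $A$ by $X=\diag(u_iL^{h(i)})$. This multiplies $R_{\mu k,j}$ by the known factor $X_{jj}/X_{s_\mu s_\mu}$. After scaling, each edge inside a block has weight at most the rate of that block. We take $L\geq1$ so large that each edge between blocks has weight at most $\min_\mu\lambda_\mu$.

For each $\mu$, form the digraph with nodes $(i,k)$, $k\in\ZZ_{\gamma_\mu}$, and edges $(i,k)\to(j,k+1)$ of weight $a_{ij}/\lambda_\mu$. By two graph searches, mark the nodes that can be reached from $(s_\mu,0)$ through a node of rate greater than $\lambda_\mu$. By Lemma~\ref{l:paths}, the marked nodes $(j,k)$ are those with $R_{\mu k,j}=\infty$. The paths from $(s_\mu,0)$ to unmarked nodes avoid the marked ones, and so use only edges of weight at most $1$. Hence Dijkstra's algorithm \cite{FT} finds the finite entries in $O(\gamma_\mu(m+n\log n))$ time. It remains to recall that $\sum_\mu\gamma_\mu\leq n$.

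\emph{Second algorithm.} Let $N$ be the least power of $2$ with $N\geq3n^2$, and compute $A^N$ by squaring. Number the distinct rates in increasing order, and give a node with the $s$th rate the label $2^s$. Let $Y_r$ be the matrix whose $(i,j)$ entry is the greatest label on the paths of length $r$ from $i$ to $j$, or $0$ if there are no such paths. Let $E_r$ be its $0$--$1$ pattern. Then
\[
Y_{2r}=Y_rE_r\oplus E_rY_r,
\]
so $Y_N$ costs $O(\log n)$ products. Proposition~\ref{p:power}, applied to one node $i$ of each cyclic class, gives all entries of $R$ from $A^N$ and $Y_N$.
\end{proof}

Suppose that, in max-plus notation, the finite entries of $A$ are integers of size $n^{O(1)}$. Then the same is true of all matrices multiplied in the second algorithm. Such products can be computed in truly subcubic time \cite{AV}, and deterministically in $\widetilde O(n^{2.9964})$ time \cite{SY}. This bound therefore holds for Q1--Q4.

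We also improve the bound $O(n^4\log n)$ of \cite{SS} for the following test.

\begin{corollary}
Whether all orbits of $A$ are linearly periodic can be decided in $O(n^3)$ time, and also in $O(\MM(n)\log n)$ time.
\end{corollary}
\begin{proof}
For a row $p$ of $R$, let $J_p$ and $I_p$ be the sets of columns containing its finite nonzero entries and its infinite entries, respectively. The entry $(Rx)_p$ is finite and nonzero if and only if $\supp x$ meets $J_p$ and misses $I_p$. By Corollary~\ref{c:period}, some orbit fails to be linearly periodic if and only if there are rows $p,p'$ of different rates such that $J_p\setminus I_{p'}$ and $J_{p'}\setminus I_p$ are both nonempty. For sufficiency, take $x$ supported on one element of each of these two sets. One Boolean product tests all pairs of rows.
\end{proof}

\subsection{Solving periodicity problems by Boolean multiplication}
For a fixed period we need to know only where certain maxima are attained, and this is Boolean information. We use the theorem of \cite{HLLZ}: single-source shortest paths in a digraph with $e$ edges, real lengths and no negative cycles can be found by a Las Vegas algorithm in $e^{1+o(1)}$ time, with high probability.

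\begin{theorem}\label{t:bool}
\begin{itemize}
\item[1.] Let $\lambda(A)\leq1$ and $1\leq t\leq n$. Whether $x\in\Attr(A,t)$ can be decided by a Las Vegas algorithm in $t\,n^{\omega+o(1)}$ time, with high probability. If $A$ is visualized, it can be decided deterministically in $O((t+\log n)\BM(n))$ time.
\item[2.] Let $A$ be irreducible and visualized, with strongly connected critical graph. Then \eqref{e:sys} for $t=1$ can be computed in $O(\BM(n)\log n)$ time.
\end{itemize}
\end{theorem}
\begin{proof}
Let $N$ be the least power of $2$ with $N\geq3n^2$.

1. Put $F=A^t$, so that $\Attr(A,t)=\Attr(F,1)$. We will apply Corollary~\ref{c:one} to $F$ without computing $F$. For $b\in\ZZ_t$ put
\[
z^b_i=\sup\{(A^rx)_i\mid r\equiv b\!\!\pmod t\}.
\]
Form the digraph with edges $(i,b)\to(j,b-1)$ of weight $a_{ij}$, and with an edge of weight $x_j$ from each $(j,0)$ to a new sink. It has no cycle of weight greater than $1$, and $z_i^b$ is the greatest weight of a path from $(i,b)$ to the sink. So all $z_i^b$ are found in $t\,n^{2+o(1)}$ time by \cite{HLLZ}. If $A$ is visualized, we scale $x$ so that $x\leq\one$ and use Dijkstra's algorithm, which takes $O(tn^2)$ time.

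We have $a_{ij}z_j^{b-1}\leq z_i^b$. Let $B_b$ be the Boolean matrix with $1$ at $(i,j)$ when $a_{ij}z_j^{b-1}=z_i^b>0$. Put $z=z^0=F^*x$ and $B=B_tB_{t-1}\cdots B_1$. A chain of inequalities is tight only if each of them is tight. Hence $B$ has $1$ at $(i,j)$ exactly when $f_{ij}z_j=z_i>0$. The cycles of $B$ are therefore the cycles of $\Digr(F)$ that have weight $1$ and have access to $\supp x$. Let $\chi$ be the indicator vector of $\{j\mid x_j=z_j>0\}$. For the same reason,
\[
(B^N\chi)_i=1\quad\Longleftrightarrow\quad(F^Nx)_i=z_i>0 .
\]

The pattern of $F$ costs at most $t$ Boolean products. Condition (b) is then checked by graph search.

For (a), let $R$ and $\crit_\mu$ now refer to $F$, with $\lambda_\mu=1$. If $z$ vanishes on $\crit_\mu$, there is nothing to check. Otherwise $z$ is positive on the block of $\crit_\mu$ and satisfies \eqref{e:sub} there. By \eqref{e:limit} and Proposition~\ref{p:power},
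\[
\max_k\,(Rx)_{\mu k}=z_{s_\mu},\qquad (Rx)_{\mu,N+\phi(i)}=z_{s_\mu}z_i^{-1}(F^Nx)_i\quad(i\in\crit_\mu).
\]
So (a) holds if and only if $(B^N\chi)_i=1$ for every node $i$ on a cycle of $B$. In total we have used $O(t+\log n)$ Boolean products.

2. There is one component, and it is found in $O(n^2)$ time by Proposition~\ref{p:std} with $u=\one$. The coefficients $\alpha_j=a^*_{s_1j}>0$ are found by Dijkstra's algorithm. They satisfy $\alpha_ia_{ij}\leq\alpha_j$, and $\alpha_i=1$ for critical $i$. Let $B$ be the Boolean matrix with $1$ at $(i,j)$ when $\alpha_ia_{ij}=\alpha_j$. For critical $i$ we have $a_{ij}^{(N)}=\alpha_j$ if and only if $(B^N)_{ij}=1$. By Proposition~\ref{p:power}, the $i$th row of $B^N$ is the indicator vector of $T_{1,N+\phi(i)}$.
\end{proof}

\subsection{Reductions from matrix products}
We now show that the products in these bounds cannot be avoided. For $q\times q$ matrices $F,G,H$, with indices $0,\ldots,q-1$, put
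\[
\tau=\max_{i,k,l}F_{ik}G_{kl}H_{li}.
\]
For Boolean matrices, deciding whether $\tau=1$ is \emph{triangle detection}. For general matrices and a given $\theta>0$, deciding whether $\tau>\theta$ is the \emph{negative triangle} problem in multiplicative notation. In parts 3 and 4 below we encode an index by the length of a path. This device is taken from Potechin and Shallit \cite{PS} and, in the weighted case, from Kociumaka and Polak \cite{KP}.

\begin{theorem}\label{t:lower}
Each of the following reductions takes $O(q^2)$ time and produces one instance with a positive visualized matrix of order at most $5q$.
\begin{itemize}
\item[1.] A max-algebraic product of order $q$ reduces to computing \eqref{e:sys} for $t=1$.
\item[2.] A Boolean product of order $q$ reduces to computing \eqref{e:sys} for $t=1$, with a strongly connected critical graph.
\item[3.] Triangle detection reduces to deciding whether $x\in\Attr(A,1)$.
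\item[4.] The negative triangle problem reduces to deciding whether $x\in\Attr(A,q)$, and also to finding the period of an orbit.
\end{itemize}
\end{theorem}
\begin{proof}
Scale the data so that all entries are at most $1$ and $\theta<1$. Each construction has nodes $c_i,p_k,p'_l$, edges $c_i\to p_k$ of weight $F_{ik}$, and edges $p_k\to p'_l$ of weight $G_{kl}$, for $0\leq i,k,l<q$. Further edges are listed below. At the end, every entry of $A$ that is still zero is set to a number $\varepsilon\in(0,1)$. A path using such an entry has weight at most $\varepsilon$. In each case the only cycles of weight $1$ lie on the listed cycles.

1. Join each $c_i$ to a new node by a cycle of length $2$ with unit weights, and take $c_i$ as the distinguished node of this component. Choose $\varepsilon$ smaller than all nonzero products $F_{ik}G_{kl}$. The coefficient of the variable $p'_l$ in the equation of this component is $\max((FG)_{il},\varepsilon)$.

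2. Add the cycle $c_0\to c_1\to\ldots\to c_{q-1}\to c_0$ with unit weights, and take $s_1=c_0$ and $\varepsilon=1/2$. Then $(FG)_{il}=1$ if and only if $p'_l$ has coefficient $1$ and belongs to $T_{1,i+2}$.

3 and 4. Add the cycle $c_0\to c_1\to\ldots\to c_{2q-1}\to c_0$ and a path $v_0\to\ldots\to v_{q-1}$, both with unit weights, and edges $p'_l\to v_j$ of weight $H_{lj}$. Take $s_1=c_0$ and $\varepsilon=\theta$, where $\theta=1/2$ in part 3. A path of listed edges from $c_0$ to $v_{q-1}$ that leaves the cycle at $c_i$ and enters the final path at $v_j$ has length
\[
i+3+(q-1-j)=q+2+i-j\pmod{2q}.
\]
Since $|i-j|<q$, this is never congruent to $2$, and it is congruent to $q+2$ exactly when $i=j$.

Let $x$ equal $\xi$ at $c_2$ and $\theta$ at $c_{q+2}$, with indices modulo $2q$ and $\xi\in\{\theta,1\}$. Let it equal $1$ at the other nodes of the cycle and at $v_{q-1}$, and $0$ elsewhere. Then
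\[
(Rx)_{1,2}=\xi,\qquad (Rx)_{1,q+2}=\max(\theta,\tau),\qquad (Rx)_{1k}=1\quad\text{for all other $k$}.
\]
In part 3 take $\xi=1$. Then $x\in\Attr(A,1)$ if and only if $\tau=1$. In part 4 take $\xi=\theta$. Then the period of the orbit is $q$ if $\tau\leq\theta$, and $2q$ otherwise.
\end{proof}

Thus, up to a factor $\log n$, computing the system costs as much as one max-algebraic product. In the setting of Theorem~\ref{t:bool}, part 2, it costs as much as one Boolean product, up to the same factor. We do not know whether this factor can be removed in Theorem~\ref{t:alg} when $\MM(n)$ is subcubic. For the decision problems our lower bounds are triangle problems, which are not known to be as hard as the corresponding products. Note also that Theorem~\ref{t:bool} assumes $\lambda(A)\leq1$, as in the original definition of attraction cones. Its time bound does not include computing $\lambda(A)$ in order to normalize $A$.

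\section{Examples}

\subsection{Infinite coefficients}
We use max-plus notation here, with $(+\infty)+(-\infty)=-\infty$. Let
\[
A=\begin{pmatrix}
-\infty&-1&0&-\infty\\
-1&-\infty&-\infty&-\infty\\
-\infty&-\infty&-\infty&0\\
-\infty&-\infty&0&-\infty
\end{pmatrix}.
\]
The components are the cycles on $\{1,2\}$ and $\{3,4\}$, with rates $-1$ and $0$. With $s_1=1$ and $s_2=3$, and rows in the order $(1,0),(1,1),(2,0),(2,1)$,
\[
R=\begin{pmatrix}
0&-\infty&-\infty&+\infty\\
-\infty&0&+\infty&-\infty\\
-\infty&-\infty&0&-\infty\\
-\infty&-\infty&-\infty&0
\end{pmatrix}.
\]
So $\GAttr(A,1)$ is given by
\[
x_1\oplus(x_4+\infty)=x_2\oplus(x_3+\infty),\qquad x_3=x_4,
\]
and by Theorem~\ref{t:min} it cannot be given by one equation. The cone $\Attr(A,1)$ consists of the vectors with $x_3=x_4>-\infty$ and the vector with all entries $-\infty$. Both cones contain $(0,1,-s,-s)$ for every real $s$, and neither contains the limit $(0,1,-\infty,-\infty)$. Hence no system with finite coefficients describes either of them.

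For $x=(0,-\infty,0,-\infty)$ we get $Rx=(0,+\infty,0,-\infty)$. By Corollary~\ref{c:period} the orbit has generalized period $2$ and is not linearly periodic. Indeed, $(A^rx)_1$ equals $-r$ for even $r$ and $0$ for odd $r$.

\subsection{Arbitrary two-sided systems}
In \cite[Section 6.2]{Ser} the extremals of $\Attr(A,1)$ are described by coverings when the critical graph is strongly connected. With several components, every two-sided system can occur. We return to max-times notation. Given a system $Fx=Gx$, take a node $j$ without outgoing edges for each variable. For the $i$th equation take a cycle $c_i\to c_i'\to c_i$ with unit weights, and edges $c_i\to j$ and $c'_i\to j$ of weights $F_{ij}$ and $G_{ij}$. By Theorem~\ref{t:main}, $\Attr(A,1)$ is given by
\[
x_{c_i'}\oplus\bigoplus_jF_{ij}x_j=x_{c_i}\oplus\bigoplus_jG_{ij}x_j\qquad\text{for all $i$}.
\]
Its section by $x_{c_i}=x_{c_i'}=0$ is the solution set of $Fx=Gx$. So describing the extremals of all attraction cones includes describing those of all two-sided systems.

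\end{document}
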